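\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\case}[1]{\subsubsection*{\underline{#1}}}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{First order ODEs and Symmetries Polynomial\\ in the Dependent Variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Algorithms are presented for finding the symmetries of $y'=\Psi(x,y)$ whose infinitesimals $\xi$ and $\eta$ are polynomials in $y$, with arbitrary functions of $x$ as coefficients. For a given degree and any analytic $\Psi$, existence is decided by differentiation. The symmetries are then obtained by quadratures, unless the algorithm returns a substitution turning the ODE into a Riccati equation; this exception cannot be removed. For algebraic $\Psi$ the degree need not be given: the existence of such a symmetry of {\it any} degree is decidable. The same argument decides whether a planar polynomial vector field with algebraic coefficients has a polynomial inverse integrating factor, and whether it has a polynomial first integral.
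\end{abstract}

\section{Introduction}

Lie's method integrates a first order ODE
\begin{equation}\label{ode}
y'=\Psi(x,y)
\end{equation}
as soon as one non-trivial symmetry $\xi\,\partial_x+\eta\,\partial_y$, written $[\xi,\eta]$, is known. Finding one is in general as hard as solving the ODE, so practical algorithms prescribe the form of the infinitesimals \cite{CR}. Cheb-Terrab and Kolokolnikov \cite{CK} treated the linear symmetries $[F(x),\,P_1(x)y+P_0(x)]$. Their theorem says that, if $\Psi_{yyy}\ne0$, one can decide whether such a symmetry exists and compute it by quadratures.

The subject of this paper is the {\it polynomial symmetries}
\begin{equation}\label{poly}
\xi=\sum_{i=0}^n F_i(x)\,y^i,\qquad \eta=\sum_{i=0}^n P_i(x)\,y^i,
\end{equation}
where the $F_i$ and $P_i$ are arbitrary analytic functions. Three questions arise:
\begin{itemize}
\item Can these symmetries still be found by quadratures for every degree $n$?
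\item Which ODEs then take the place of the excluded Riccati equations?
\item Can existence be decided when $n$ is not given?
\end{itemize}
The last question is of a different nature from the other two. No bound for $n$ in terms of the degree of the ODE exists (sec.\,\ref{examples}), and trying $n=0,1,2,\dots$ never proves that the answer is negative.

For rational $\Psi$, a symmetry (\ref{poly}) amounts to an inverse integrating factor which is polynomial in $y$. Problems of this kind with a prescribed degree, and the alternative between quadratures and a Riccati equation, go back to Painlev\'e \cite{Pa}. The modern algorithms also take a degree bound as input \cite{BOB,CC,DFMM}. For polynomial inverse integrating factors, bounds are known under genericity conditions at infinity \cite{Wa,GG}.

All three questions are answered here, the last one for every algebraic $\Psi$. In sec.\,\ref{given} the degree is fixed (Theorem~\ref{T1}). In sec.\,\ref{unknown} it is left free (Theorem~\ref{T2}, the main result), and examples are given. The exceptional ODEs are discussed in sec.\,\ref{riccati}, and polynomial vector fields in sec.\,\ref{fields}. The conclusions compare the results with related work.

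\section{Symmetries of a given degree}\label{given}

All functions are analytic near a generic point. We write $\M$ for the field of meromorphic functions of $x$ on a disc, which may be shrunk when convenient. Put $\D=\partial_x+\Psi\,\partial_y$. A pair $[\xi,\eta]$ is a symmetry exactly when its {\it characteristic} $Q=\eta-\xi\Psi$ satisfies
\begin{equation}\label{det}
TQ\equiv\D Q-\Psi_y\,Q=0 .
\end{equation}
The symmetry is non-trivial if $Q\neq0$. In that case (\ref{det}) says that
\begin{equation}\label{omega}
\omega=\frac{dy-\Psi\,dx}{Q}
\end{equation}
is closed, so that $\int\omega$ is a first integral. If $H$ is a non-constant first integral, the solutions of (\ref{det}) are the functions $g(H)/H_y$.

The fixed degree problem is a special case of the following one, which is no harder.\footnote{As in \cite{CK}, ``by quadratures'' allows algebraic operations, differentiation, integration, exponentiation, substitution and inversion of maps. It is assumed that one can recognize when an expression vanishes. For the algebraic data of sec.\,\ref{unknown}, the existence test needs no such assumption.}

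\begin{theorem}\label{T1}
Let $\Psi$ and pairs $[\xi_1,\eta_1],\dots,[\xi_s,\eta_s]$ of functions of $x,y$ be given. Let $\mathcal S$ be the space of characteristics of the symmetries of (\ref{ode}) of the form $\sum a_i(x)[\xi_i,\eta_i]$. Its dimension $r$ is finite and can be computed by differentiation and rational operations. If $r>0$, one can compute either
\begin{enumerate}
\item[(a)] a basis of $\mathcal S$ and the corresponding symmetries, by quadratures; or
\item[(b)] without any integration, a substitution $u=U(x,y)$ which turns (\ref{ode}) into a Riccati equation.
\end{enumerate}
Outcome (b) occurs only when $r=3$. In that outcome, finding one non-zero element of $\mathcal S$, finding all of them, and solving the Riccati equation are equivalent up to quadratures.
\end{theorem}

\proof Let $K$ be a differential field containing the data, and $k$ its subfield of elements free of $y$. Linear dependence over $\M$ between elements of $K$ is detected by Wronskians in $y$. By Cramer's rule the relations are computable and have coefficients in $k$.

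Let $W_0$ be the $k$-span of the functions $\eta_i-\xi_i\Psi$, and put
$$W_{j+1}=\{\psi\in W_j:\ T\psi\in W_j\}.$$
Since $T(a\psi)=a'\psi+aT\psi$ for $a=a(x)$, the map $\psi\mapsto T\psi \bmod W_j$ is $k$-linear on $W_j$. The same identity shows that a solution of (\ref{det}) lying in $\M W_j$ lies in $\M W_{j+1}$. The chain stops after at most $s$ steps at a space $W$ with $TW\subset W$. If $\psi_1,\psi_2,\dots$ is a basis of $W$ and $T\psi_i=-\sum_jM_{ji}\psi_j$, then
\begin{equation}\label{system}
\mathcal S=\Big\{\sum a_i\psi_i:\ a'=Ma\Big\},\qquad r=\dim_kW .
\end{equation}

Suppose that one non-zero solution $Q_*$ of (\ref{det}) is known, whether or not it belongs to $\mathcal S$. A quadrature gives a first integral $H$. Fix a generic $x_0$ and let $Y$ be the inverse of $y\mapsto H(x_0,y)$. The element of $\mathcal S$ which equals $\psi_i$ at $x=x_0$ is
$$\frac{g_i(H)}{H_y},\qquad g_i(c)=(\psi_iH_y)(x_0,Y(c)).$$
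These elements form a basis, and Cramer's rule gives the coefficients of the symmetries. So for (a) it is enough to find $Q_*$. Two cases arise.

\case{Case $r\neq3$}

By the Abel--Liouville formula, the Wronskian in $y$ of a suitable basis of $\mathcal S$ is
$$J=\mathrm{Wr}_y(\psi_1,\dots,\psi_r)\,\exp\int\operatorname{tr}M\,dx\ \neq0 .$$
Writing this basis as $g_i(H)/H_y$ gives $J=H_y^{\,r(r-3)/2}\,\mathrm{Wr}(g_1,\dots,g_r)(H)$. Hence we can take
\begin{equation}\label{wr}
Q_*=J^{\,2/(r(3-r))}.
\end{equation}

\case{Case $r=3$}

Identify $\psi$ with the vector field $\psi\,\partial_y$, so that $[\psi,\chi]=\psi\chi_y-\chi\psi_y$. Then $T$ is the bracket with $\D$, and by the Jacobi identity $W+[W,W]$ is stable under $T$. If this space is larger than $W$, formula (\ref{wr}) applied to it gives $Q_*$.

Otherwise the $g_i(H)\,\partial_H$ span a three-dimensional Lie algebra of vector fields on a line. By Lie's classification \cite{Ol}, $H$ can be chosen so that
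$$\mathcal S=\langle 1,H,H^2\rangle/H_y .$$
Fix a generic $y_0$. By linear algebra find $\chi_1,\chi_2\in\M W$ vanishing at $y=y_0$ to orders exactly $1$ and $2$. With $h=H(x,y_0)$,
$$U\equiv\frac{\chi_2}{\chi_1}=\frac{H-h}{c_0(x)+c_1(x)(H-h)},\qquad c_0\ne0 .$$
Thus $\D U$ is a polynomial of degree at most $2$ in $U$ with coefficients in $\M$, which Cramer's rule computes. This is the Riccati equation of (b). Its general solution gives a first integral of (\ref{ode}), and hence $\mathcal S$. Conversely, a non-zero element of $\mathcal S$ gives a first integral, and hence the general solution. \qed

\section{Symmetries of unknown degree}\label{unknown}

\begin{theorem}\label{T2}
Let $\Psi$ be algebraic over $\mathbb Q(x,y)$. There is an algorithm which decides whether (\ref{ode}) has a non-trivial symmetry (\ref{poly}) of some degree $n$, and which finds the least such $n$ if it does. The same is true under the restriction $\xi=F(x)$.
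\end{theorem}

Theorem~\ref{T1} then applies to the degree found. Besides routine computations with curves and surfaces over $\Qb$, the proof uses three known results.
\begin{itemize}
\item[(R)] For a divisor on a curve over a finitely generated field of characteristic zero, one can decide whether a positive multiple is principal, and find the least one \cite{Ri,Da}. Hence, by looking at residues, one can decide whether a positive integer multiple of a given differential is of the form $dR/R$, and find the least one.
\item[(S)] Finitely many blow-ups make the singular points of a foliation on a projective surface {\it reduced}: the eigenvalues are not both zero and their ratio is not a positive rational. At most two invariant curves pass through a reduced singular point, and they are smooth and transverse \cite{Se,Br}.
\item[(D)] For a smooth projective family of curves over an algebraic curve, the Gauss--Manin connection has regular singularities \cite[II.7]{D1}. Every rank one complex local subsystem of the first cohomology has finite monodromy \cite[4.2.8]{D2}.
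\end{itemize}

\noindent{\bf Proof of Theorem \ref{T2}.} We call the two problems {\it general} and {\it restricted}. A non-zero characteristic of a symmetry of the kind sought is {\it admissible}. It suffices to produce one of two things: a proof that an admissible $Q$ exists, or a number $n_0$ such that, if one exists, then one comes from a symmetry of degree at most $n_0$. In both events we finish by computing $r$ in Theorem~\ref{T1} for $n=0,1,\dots$

From now on $k\subset\M$ is a finite extension of $\mathbb C(x)$, defined over $\Qb$ and enlarged when needed. We take it so large that the minimal polynomial of $\Psi$ over $k(y)$ is absolutely irreducible. Let $d$ be its degree, and $L=k(y,\Psi)$.

\case{Case $d\ge3$, and case $d=2$ of the restricted problem}

Write $\Psi_x=\sum_{i<d}\alpha_i\Psi^i$ and $\Psi_y=\sum_{i<d}\gamma_i\Psi^i$ with $\alpha_i,\gamma_i\in k(y)$. Equation (\ref{det}) reads
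\begin{equation}\label{det2}
\eta_x+(\eta_y-\xi_x)\Psi-\xi_y\Psi^2=\xi\Psi_x+\eta\Psi_y .
\end{equation}
For $d\geq3$, comparing coefficients gives
$$\eta_x=\alpha_0\xi+\gamma_0\eta,\qquad \eta_y=\xi_x+\alpha_1\xi+\gamma_1\eta,\qquad \xi_y=-\alpha_2\xi-\gamma_2\eta .$$
Differentiate the third equation in $x$ and use the first. We find that the $y$-derivatives of $\xi,\eta,\xi_x$ are known $k(y)$-linear combinations of $\xi,\eta,\xi_x$. In the restricted problem this already holds for $d=2$, by the second equation and $\xi_y=0$.

So $\xi$ and $\eta$ each satisfy a known linear ODE in $y$, of order at most $3$, over $k(y)$. Their degrees are roots of the indicial polynomials at $y=\infty$. This gives $n_0$.\footnote{The argument also applies to $\Psi$ transcendental in $y$, whenever the linear relations over $\M(y)$ between $1,\Psi,\Psi^2,\Psi_x,\Psi_y$ can be found.}

\case{Case $d=1$, and case $d=2$ of the general problem}

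This case takes three steps. In sec.\,\ref{places} we show that a suitable first integral produces an admissible $Q$. In sec.\,\ref{closed} we show that a closed form with a zero of very high order produces such a first integral, in a space known beforehand. In sec.\,\ref{infinity} this is applied to the zero of $\omega$ along $y=\infty$.

\subsection{Local analysis}\label{places}

Regard $L$ as the function field of a smooth projective curve $\mathcal C$ over $k$. A {\it place} is a point of $\mathcal C$ algebraic over $\M$. It consists of a curve $y=b(x)$ (a {\it finite} place) or of $y=\infty$, together with a branch of $\Psi$ along it. A local parameter $t$ is given by $y=b+t$, $y=b+t^2$, $y=1/t$ or $y=1/t^2$. We may assume that the expansions of $\Psi$ have coefficients in $k$ above $y=\infty$, at the poles of $\Psi$, and above the zeros of the discriminant of its minimal polynomial.\footnote{The minimal polynomial is taken with coprime coefficients in $k[y]$.}

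Let $Q\in\M(y,\Psi)$ be a non-zero solution of (\ref{det}), and put $\tilde Q=Q/y_t$. In the variables $x,t$ we have
\begin{equation}\label{local}
t'=\Phi(x,t),\qquad \omega=\frac{dt-\Phi\,dx}{\tilde Q},\qquad \tilde Q_x=\Phi_t\tilde Q-\Phi\tilde Q_t .
\end{equation}
At a place $p$ define $\nu(p)=1-\ord_t\tilde Q$. Call $p$ {\it invariant} if $\Phi=\phi(x)\,t+O(t^2)$, and then put $\varepsilon_p=\exp\int\phi\,dx$. Comparing leading terms gives two facts.
\begin{itemize}
\item[(i)] At an invariant place, the leading coefficient of $\tilde Q$ is a constant times $\varepsilon_p^{\,\nu(p)}$. That of a first integral of order $l$ is a constant times $\varepsilon_p^{-l}$. In particular, a first integral which is finite at $p$ has a constant value there. If $p$ is defined over $k$ and $L$ contains a non-constant first integral $G$, then $\varepsilon_p$ is algebraic (use $G-G(p)$ or $1/G$).
\item[(ii)] At a non-invariant place, $\ord\tilde Q=\ord\Phi\le0$. Otherwise the right side of the last equation in (\ref{local}) would have lower order than the left side. So $\nu(p)$ does not depend on $Q$, and it equals $1$ except at finitely many known places. Moreover $\omega$ is holomorphic at the generic point of $t=0$, and its restriction $\omega|_p$ to that curve is a non-zero 1-form in $x$.
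\end{itemize}

Certain pairs of distinct non-invariant finite places will be called {\it linked}:
\begin{itemize}
\item for $d=1$ in the general problem, none;
\item for $d=1$ in the restricted problem, any two finite poles of $\Psi$;
\item for $d=2$, two such places above the same $b(x)$ at which $\Psi$ has the same value, finite or not.
\end{itemize}
There are finitely many linked pairs, all defined over $k$. Let $\beta$ be $2$ plus the largest order of a finite pole of $\Psi$, with $\beta=2$ if there is none.

\begin{lemma}\label{L}
(a) If $Q$ is admissible, then $\nu(p)\le\beta$ at all finite places, and $\omega|_p=\omega|_{p'}$ for all linked pairs.

(b) Suppose that $G\in\M(y,\Psi)$ is a non-constant first integral with no finite pole, and that $G(p)=G(p')$ for all linked pairs. Then an admissible $Q$ exists.
\end{lemma}

\proof For $d=2$, denote the two branches by the subscripts $\pm$. Every $Q$ can then be written uniquely as $\eta-\xi\Psi$ with $\xi,\eta\in\M(y)$, namely
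\begin{equation}\label{xi}
\xi=\frac{Q_--Q_+}{\Psi_+-\Psi_-},\qquad \eta=Q_++\xi\Psi_+ .
\end{equation}
The vector field $X=\xi\partial_x+\eta\partial_y$ is characterized by $\omega_+(X)=\omega_-(X)=1$.

(a) At a finite place, $\ord Q\ge\min(0,\ord\Psi)$ and $\ord y_t\le1$. This gives the bound. For $d=1$ in the restricted problem, $\omega|_p=dx/F$ at every finite pole of $\Psi$. For $d=2$, the flow of $X$ preserves the closed forms $\omega_\pm$. So $X$ is tangent to the curve $y=b(x)$ under a linked pair, since $\omega_+\wedge\omega_-$ vanishes there. Both restrictions take the value $1$ on $X$, so they are equal.

(b) Consider the finite invariant places which are zeros of $G_t$ or lie above zeros of the discriminant. There are finitely many, and $G$ has constant values at them. Take a polynomial $\pi\ne0$ with constant coefficients, vanishing to sufficiently high order at these values, and put
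$$Q=\pi(G)/G_y,\qquad \omega=dG/\pi(G).$$
Then $Q$ solves (\ref{det}), and $\omega|_p=\omega|_{p'}$ for linked pairs. Also $Q$ has no pole at a finite invariant place, and it vanishes to high order at the invariant places above zeros of the discriminant.

Let $d=1$. By (ii), $Q$ has at most the finite poles of $\Psi$, with the same orders. By B\'ezout's identity, $Q=\eta-\xi\Psi$ with $\xi,\eta\in\M[y]$. In the restricted problem, let $dx/F$ be the common value of $\omega|_p$ at the finite poles of $\Psi$ (if there are none, $Q$ is a polynomial). At such a pole, of order $m$, a local primitive of $\omega$ is
$$H=\tau(x)+O((y-b)^{m+1}),\qquad \tau'=1/F,$$
and $H_y$ has order $m$. So $Q+F\Psi=(1-FH_x)/H_y$ has no pole there. Hence $Q+F\Psi$ is a polynomial.

Let $d=2$. We must show that $X$ has no pole along any curve $y=b(x)$. There are three possibilities.
\begin{enumerate}
\item The function $\Psi$ has two different values above $b$. Then $\omega_\pm$ define transverse foliations, and neither form vanishes along the curve. So the equations $\omega_\pm(X)=1$ have a holomorphic solution.
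\item It has one value, and the places above $b$ are invariant. Then (\ref{xi}) has no pole, because $Q_\pm$ vanish to high order.
\item It has one value, and above $b$ lies a linked pair or one ramified non-invariant place. Choose local primitives $H_\pm$ of $\omega_\pm$ which agree on the curve; in the ramified case take $H_\pm=H(x,\pm t)$. The functions $u=H_++H_-$ and $\sigma=(H_+-H_-)^2$ are holomorphic in $x,y$, and $X(u)=2$, $X(\sigma)=0$. Near a generic point of the curve, a root $\sigma^{1/l}$ is a local equation for it. By (ii), $u$ is not constant on the curve. In the coordinates $(u,\sigma^{1/l})$ we have $X=2\partial_u$, which is holomorphic. \qed
\end{enumerate}

\subsection{Closed forms with a zero of high order}\label{closed}

Let a closed rational 1-form $\omega$ define a foliation $\mathcal F$ on a surface. For a curve or irreducible germ of a curve $\Gamma$, put $\nu_\Gamma=1+\ord_\Gamma\omega$. The curves of zeros and poles of $\omega$ are invariant. Indeed, if locally $\omega=g\,\omega_0$, where $\omega_0$ is holomorphic with isolated zeros, then $(dg/g)\wedge\omega_0=-d\omega_0$ is holomorphic.

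\begin{proposition}\label{P}
Let $\mathcal F$ be a foliation on a smooth projective surface $S$. Let $\Delta$ be a finite union of smooth invariant curves, on which all singular points of $\mathcal F$ are reduced. Let $\iota_j:Y_j\to Y_j'$, $1\le j\le\kappa$, be isomorphisms between smooth irreducible curves everywhere transverse to $\mathcal F$. Assume that all this is defined over $\Qb$, and fix $\beta\ge1$.

One can compute an integer $N$, and a finite-dimensional space $\mathcal G$ of rational functions with poles in $\Delta$, with the following property. Suppose that a closed rational form $\omega$ defines $\mathcal F$, and that
\begin{itemize}
\item $\nu_\Gamma\le\beta$ for every irreducible curve $\Gamma\not\subset\Delta$;
\item each $\iota_j$ carries $\omega|_{Y_j}$ to $\omega|_{Y_j'}$;
\item $\nu_C>N$ for some component $C$ of $\Delta$.
\end{itemize}
Then $\mathcal G$ contains a non-constant first integral $G$ with $G\circ\iota_j=G$ on each $Y_j$.
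\end{proposition}

Whether $\mathcal G$ contains such a $G$ is a question of linear algebra over $\Qb$.

\medskip
\proof It is enough to treat one component $C$, since we can take the maximum of the numbers $N$ and the sum of the spaces $\mathcal G$. Assume $\nu_C\ge1$. If a computation below contradicts this assumption, we take $N=0$ and $\mathcal G=0$.

There are two ways to pass from an invariant germ $\Gamma$ with $\nu_\Gamma\ge1$ to another one, $\Gamma'$.

{\it Along a link.} At a regular point of $\Gamma$ we have $\omega=dH$, where $H$ vanishes only on $\Gamma$, to order $\nu_\Gamma$. If the point is $a\in Y_j$, transversality shows that $\omega|_{Y_j}$ has order $\nu_\Gamma-1$ at $a$. So the leaf $\Gamma'$ through $\iota_j(a)$ has $\nu_{\Gamma'}=\nu_\Gamma$. The same applies to $\iota_j^{-1}$.

{\it Across a reduced singular point.} Here $\omega$ can have poles only along a second invariant curve $w=0$, transverse to $\Gamma$. Being closed, it has the form $\lambda\,dw/w+dH$, where $\lambda$ is constant and $H$ is meromorphic with poles only on $w=0$. Since $\omega$ restricts to zero on $\Gamma$, we get $\lambda=0$, and we may take $H=0$ on $\Gamma$.

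If $H$ had a pole, all its level curves would pass through the point, contrary to (S). So $H$ is holomorphic. If it vanished only on $\Gamma$, the point would be regular. Therefore a second invariant curve $\Gamma'$ exists, and in suitable coordinates
$$H=u^{\nu_\Gamma}w^{\nu_{\Gamma'}},\qquad \nu_{\Gamma'}\ge1 .$$
Thus $\nu_{\Gamma'}/\nu_\Gamma$ is minus the ratio of the eigenvalue along $\Gamma'$ to the eigenvalue along $\Gamma$. It is known from $\mathcal F$ alone.

Start from $C$ and repeat both moves in all possible ways, continuing from $\Gamma'$ whenever it lies in $\Delta$. Let $Z$ be the union of the components of $\Delta$ so reached, including $C$. For every curve or germ reached we obtain
$$\nu_\Gamma=\rho_\Gamma\,\nu_C,\qquad \rho_\Gamma\in\mathbb Q_{>0}\ \text{ known}.$$

\case{Case in which some move leaves $\Delta$}

The germ $\Gamma'$ reached has $\nu_{\Gamma'}\le\beta$. This is the hypothesis if it lies on an algebraic curve, and otherwise $\nu_{\Gamma'}=1$. So $\nu_C\le\beta/\rho_{\Gamma'}$, which gives $N$.

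\case{Case in which no move leaves $\Delta$}

The local primitives vanishing on $Z$ glue to a holomorphic function $H$ on a neighbourhood of $Z$, with zero set exactly $Z$. Each $\iota_j$ maps $Y_j\cap Z$ onto $Y_j'\cap Z$, and $H\circ\iota_j=H$ near these points. Let $E$ be the least positive integral multiple of $\sum\rho_\Gamma\Gamma$, the sum being over the components of $Z$. The divisor of $H$ is $lE$ for an unknown integer $l\ge1$. We first extract a root of $H$ whose divisor is known.

Let $\mathcal L=\mathcal O(-E)|_Z$. Since $\iota_j$ carries $E|_{Y_j}$ to $E|_{Y_j'}$, it identifies the fibres of $\mathcal L$ at $a$ and $\iota_j(a)$, for $a\in Y_j\cap Z$. Call an integer $i$ {\it good} if $\mathcal L^i$ has a nowhere vanishing section respecting these identifications. Such a section is unique up to a constant factor, by the construction of $Z$. The good integers form a group. It contains $l$, because $H$ provides a section.

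The positive generator $\mu$ of this group is computable. By (R), find the least power of $\mathcal L$ which is trivial on every component of $Z$, and choose trivializations. Comparing them at the crossings and at the identified points gives one algebraic number for each cycle in a cycle basis of the resulting graph. These numbers must be roots of unity, and the least common multiple of their orders is the further power needed.

Let $\theta$ be the section of $\mathcal L^\mu$, scaled so that $H$ induces $\theta^{l/\mu}$. Near each point of $Z$, exactly one $(l/\mu)$-th root of $H$ induces $\theta$. These roots glue to a holomorphic first integral $h$ near $Z$. Its divisor is $\mu E$, and $h\circ\iota_j=h$ near $Y_j\cap Z$.

Now put $m=\dim H^1(S,\mathcal O)+\kappa+1$ and $\mathcal G=H^0(S,\mathcal O(m\mu E))$. Consider the polynomials $P$ of degree at most $m$ without constant term. The obstruction to finding $G\in\mathcal G$ with $G-P(1/h)$ holomorphic near $Z$ lies in $H^1(S,\mathcal O)$ and is linear in $P$. When it vanishes, $G\circ\iota_j-G$ has no pole on the compact curve $Y_j$. It is therefore a constant, again linear in $P$. By counting dimensions, some $P\ne0$ makes the obstruction and all $\kappa$ constants vanish. The corresponding $G$ has a pole, so it is not constant.

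Finally, take a relatively compact neighbourhood of $Z$ on whose boundary $h\neq0$. For small $c\ne0$, the level curves $h=c$ in this neighbourhood are compact. The holomorphic function $G-P(1/h)$ is locally constant on them, and so is $G$. Hence $G$ is a first integral, and the proposition holds with $N=0$. \qed

\subsection{The places at infinity}\label{infinity}

We now finish the proof of Theorem~\ref{T2}. Upper bounds for $\nu$ at the places above $y=\infty$ bound the growth of $Q$, and this gives $n_0$. For $d=2$ this follows from (\ref{xi}), and for $\xi=F(x)$ it is clear. For $d=1$ in the general problem, we first subtract a trivial symmetry to reduce $\xi$ modulo the denominator of $\Psi$. At non-invariant places $\nu$ is known by (ii). So we may suppose that some place at infinity is invariant.

If an admissible characteristic exists, the space $W\subset L$ of (\ref{system}) is non-zero for some $n$. At an invariant place defined over $k$, the operator $T$ does not lower the order. The elements of $W$ of largest order there form, with $0$, a line $kQ_0$, which is therefore stable under $T$. So there is an admissible characteristic of the form
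\begin{equation}\label{hyper}
Q=v(x)\,Q_0,\qquad Q_0\in L,\quad v'/v\in k .
\end{equation}
It remains, for each invariant place $p$ at infinity, either to bound $\nu=\nu(p)$ for all admissible $Q$ of this form, or to prove that an admissible characteristic exists. We may assume $\nu\geq1$. By (i), $v/\varepsilon_p^{\,\nu}\in k$. By (R) we can decide whether $\varepsilon_p$ is algebraic.

\case{Case $\varepsilon_p$ algebraic}

Adjoin $\varepsilon_p$ to $k$. Then $Q\in L$. So $\omega$ is a closed rational form on a smooth projective surface $S$ with function field $L$, fibred over the curve with function field $k$. Linked places give pairs of sections $Y_j,Y_j'$, identified through the base.

Blow up until the singular points are reduced and the $Y_j,Y_j'$ are everywhere transverse to the foliation.\footnote{These curves are not invariant, so each has finitely many bad points. At each of them it suffices to resolve to normal crossings the union of the curve and the formal invariant curves through the point.} Let $\Delta$ consist of the invariant curves which lie in fibres or correspond to places at infinity. There are finitely many, and further blow-ups make them smooth.

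By Lemma~\ref{L}(a), $\omega$ satisfies the first two conditions of Proposition~\ref{P}. If $\mathcal G$ contains a first integral as described there, Lemma~\ref{L}(b) shows that an admissible characteristic exists. If it does not, then $\nu\le N$.

\case{Case $\varepsilon_p$ transcendental}

Now $v$ is transcendental. We claim that $dy/Q_0$ is exact on $\mathcal C$. Since $\omega$ is closed, the periods and residues of $dy/Q$ do not depend on $x$. The residues are algebraic functions divided by $v$, so they vanish. Hence $dy/Q_0$ defines a rational section of the first de Rham cohomology of the family $\mathcal C$, and $v^{-1}$ times this section is horizontal. If the section were non-zero, (D) would show that $v$ has finite monodromy and moderate growth, so $v$ would be algebraic. This proves the claim.

So $1/Q_0=R_y$, where $R\in L$ has a zero of order $\nu$ at $p$. The function $H=R/v$ is a first integral. Indeed, $\partial_y\D H=\D(1/Q)+\Psi_y/Q=0$, and $\D H$ vanishes at $p$. Since $v$ is transcendental, we conclude:
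\begin{itemize}
\item $R$ is zero or infinite at every invariant place algebraic over $k$, by (i);
\item $R(a)=R(a')$ for linked places, because $H(a)-H(a')$ is constant by Lemma~\ref{L}(a).
\end{itemize}

Consider $Q_1=\nu HQ=\nu R/R_y\in L$, which also solves (\ref{det}). The differential $dy/Q_1=dR/(\nu R)$ has residue $1$ at $p$. It has no zero at an invariant place, and its zeros at the other places are known by (ii). So $Q_1$ lies in a computable finite-dimensional $k$-subspace of $L$.

By (i), $L$ contains no non-constant first integral. Hence $Q_1$ is the only solution of (\ref{det}) in $L$ with this residue. To find it, form the system (\ref{system}) for that subspace, write it as a system over $\Qb(x)$, and compute its rational solutions \cite{Ba}. Then use (R) to find the least $\nu_0\geq1$ such that
$$\nu_0\,dy/Q_1=dR_0/R_0\quad\text{on }\mathcal C,\qquad R_0\in L .$$
If $Q_1$ or $\nu_0$ does not exist, then $\nu\ge1$ is impossible. Otherwise $\nu=l\nu_0$ and $R/R_0^{\,l}\in k$ for some integer $l\geq1$.

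If $R_0$ vanishes at a finite place $a$, then $l\le\nu(a)\le\beta$, and so $\nu\le\beta\nu_0$.

Suppose that $R_0$ has no finite zero. By (ii) it is finite and non-zero at linked places. If one of the ratios $R_0(a)/R_0(a')$ for linked pairs is not a root of unity, then $\nu\geq1$ is impossible. Otherwise let $\mu$ be a common multiple of their orders. Since $Q_1$ solves (\ref{det}), the function $\chi=\D R_0/R_0$ is free of $y$. Thus
$$G=\Big(R_0\,e^{-\int\chi\,dx}\Big)^{-\mu}$$
is a first integral satisfying the hypotheses of Lemma~\ref{L}(b), and an admissible characteristic exists. This completes the proof of Theorem~\ref{T2}. \qed

\subsection{Examples}\label{examples}

1. Let $f\neq0$ be arbitrary, put $w=x+1/y$, and consider
$$y'=y^2\big(1-f(x)\,e^{w^2}\big).$$
For $\xi=F(x)$, the coefficient of $e^{w^2}$ in (\ref{det2}) gives
$$y^2\eta_y-2(y-w)\,\eta=y^2\,(F'+Ff'/f+2wF).$$
The highest power of $y$ shows that $\deg\eta\le2$. The lowest powers give $\eta=Fy^2$, and then $(fF)'=0$. The rest of (\ref{det2}) holds identically. So, up to a constant, $[1/f,\ y^2/f]$ is the only polynomial symmetry with $\xi=F(x)$. The ODE has no linear symmetry and lies outside the class of \cite{CK}. Its solution is $\int^{w}e^{-z^2}dz-\int f\,dx=C_1$.

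\medskip\noindent
2. The least degree is not bounded in terms of the degree of the ODE. For an integer $m\geq1$, the equation
$$y'=\frac{y\,(y-1)}{m\,x\,(y-1)-y}$$
has the symmetry $[y^m,0]$, whose characteristic $Q$ grows like $y^{m+1}$. The places $y=0$ and $y=1$ are invariant, with $\varepsilon_p=x^{1/m}$ and $\varepsilon_p=e^{-x}$ respectively.

Suppose there were a non-trivial symmetry of degree less than $m$. By (\ref{hyper}) there would be one with characteristic $vQ_0=O(y^m)$, and $vQ_0/Q$ would be a non-constant first integral. Fact (i) at $y=0$ makes $v$ algebraic. Fact (i) at $y=1$ then makes $e^{-x}$ algebraic, which is false. So the least degree is exactly $m$.

\section{Riccati equations}\label{riccati}

For the symmetries with $\xi=F(x)$, the ODEs which can lead to outcome (b) of Theorem~\ref{T1} can be listed.

\begin{corollary}\label{C1}
The symmetries with $\xi=F(x)$ and $\eta$ a polynomial in $y$ of degree at most $n$ can be computed by quadratures, except possibly when (\ref{ode}) has the form
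\begin{equation}\label{exc}
z'=a(x)\,z^{1+j}+b(x)\,z+c(x)\,z^{1-j},\qquad z=y-q(x),
\end{equation}
with $j$ an integer and $1\le j\le\max(1,n-1)$.
\end{corollary}

\proof In outcome (b), $\mathfrak g=\M W$ is a Lie algebra isomorphic to $\mathfrak{sl}_2(\M)$. The polynomials in it form a subalgebra $\mathfrak p$ of dimension $2$ or $3$, which has a basis of elements of distinct degrees. The bracket of polynomials of degrees $d_1\neq d_2$ has degree $d_1+d_2-1$. It follows that the degrees are $0,1,2$ if $\dim\mathfrak p=3$, and that one of them is $1$ if $\dim\mathfrak p=2$. So $\mathfrak p$ contains some $z=y-q(x)$.

The operator $[z,\cdot]=z\partial_z-1$ preserves $\mathfrak p$. Hence $\mathfrak p$ contains a monomial $z^{1+j}$ with $j\ne0$ and $-1\le j\le n-1$. The operator has trace zero on $\mathfrak g$, so $-j$ is also an eigenvalue, and $\mathfrak g=\langle z^{1-j},z,z^{1+j}\rangle$. We may replace $j$ by $|j|$.

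In the variables $x,z$ the ODE is $z'=\Phi$, and $T=\partial_x+[\Phi,\cdot]$. Both $T$ and $\partial_x$ preserve $\mathfrak g$. So $[\Phi,\cdot]$ is a derivation of $\mathfrak g$, and hence is inner. No non-zero vector field commutes with both $z$ and $z^{1+j}$. Therefore $\Phi\in\mathfrak g$. \qed

For $n=1$ this recovers the theorem of \cite{CK}. For $n=2$, which covers the symmetries generating fractional linear transformations of $y$, the hypothesis $\Psi_{yyy}\ne0$ is still sufficient. New exceptions first appear for $n=3$. One is $y'=y^3+x/y$, which $u=y^2$ turns into $u'=2u^2+2x$.

The exception in Theorem~\ref{T1} cannot be removed. The equation $y'=y^2+x$ has a three-dimensional space of characteristics polynomial in $y$. By (ii) at $y=\infty$, each non-zero one has degree exactly $2$, and its roots are solutions of the ODE. By Liouville's theorem the ODE has no Liouvillian solution \cite{Ka}. So none of its non-trivial polynomial symmetries has Liouvillian coefficients.

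\section{Polynomial vector fields and discussion}\label{fields}

Proposition~\ref{P} also applies when the unknown is required to be polynomial in both variables.

\begin{corollary}\label{C2}
Let $f,g\in\Qb[x,y]$ be coprime. For the system $\dot x=f$, $\dot y=g$, one can decide
\begin{enumerate}
\item[(a)] whether it has a non-constant polynomial first integral;
\item[(b)] whether it has a polynomial inverse integrating factor, that is, a non-zero $V\in\mathbb C[x,y]$ for which $\omega=(f\,dy-g\,dx)/V$ is closed.
\end{enumerate}
When these exist, they can be computed.
\end{corollary}

\proof Blow up points of $\mathbb P^2$ at infinity until the singular points there are reduced. Let $\Delta$ be the union of the invariant curves at infinity. Apply Proposition~\ref{P} with $\beta=1$ and $\kappa=0$; this is allowed because $\omega$ has no curve of zeros in $\mathbb C^2$. The elements of $\mathcal G$ are polynomials.

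For the line at infinity $C$ we have $\nu_C=\deg V-\delta$, where $\delta$ is known from $f$ and $g$. If $C$ is not invariant, then $\nu_C=1$. So if $\mathcal G$ contains no non-constant first integral, then $\deg V\le\delta+\max(N,1)$, and linear algebra decides (b).

Suppose next that $G$ is any non-constant polynomial first integral. Then $dG=A\,(f\,dy-g\,dx)$ for a polynomial $A$, and $G$ is constant on each component of $A=0$. So $A$ divides $\pi(G)$ for polynomials $\pi$ of arbitrarily large degree, and each $V=\pi(G)/A$ is an inverse integrating factor. By the previous paragraph, $\mathcal G$ must contain a non-constant first integral. This decides (a), and settles (b) in the remaining case. \qed

Two problems are not solved here. The first is to replace ``polynomial in $y$'' by ``rational in $y$'' in Theorem~\ref{T2}. Every ODE with a rational first integral $G$ has the symmetry $[0,1/G_y]$, so this leads to Poincar\'e's problem of recognizing algebraic integrability. Proposition~\ref{P} needs to know the curves along which $\omega$ may vanish to high order, and for rational symmetries they are unknown.

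The second is to allow transcendental functions of $x$ in $\Psi$ when $\Psi$ is rational or quadratic in $y$. Such equations are covered by Theorem~\ref{T1} for each degree, but not by Theorem~\ref{T2}. No complexity estimate or implementation is claimed for the algorithms.

\section{Conclusions}

The theorem of \cite{CK} extends from linear symmetries to polynomial symmetries of every degree, with $\xi$ allowed to depend on $y$. The only obstacle to computing them by quadratures is a Riccati equation, which the algorithm exhibits. For algebraic ODEs the degree need not be supplied, so the search ends with a definite answer even when no symmetry exists.

Concerning related work, the reduction of a fixed polynomial ansatz to a linear system such as (\ref{system}) is standard; see \cite{BOB}. That the outcome is either quadratures or a projective structure is in line with \cite{Pa} and with Casale's Galois theory of foliations \cite{Ca}. For polynomial vector fields and a given degree bound, first integrals of the corresponding types are computed in \cite{CC}. Theorem~\ref{T1} adds an explicit procedure for arbitrary analytic data, based on formula (\ref{wr}) and the substitution $U$.

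The idea of reading multiplicities from eigenvalues at singular points goes back to Poincar\'e. It is used at infinity by Walcher \cite{Wa}, and on the resolved surface by Galindo and Monserrat \cite{GM}. The closest decision procedure known to us is that of Ferragut, Galindo and Monserrat \cite{FGM}. It finds the polynomial first integrals whose factors have only one place at infinity. Corollary~\ref{C2} needs neither that restriction nor the genericity conditions of \cite{Wa}. The reason is the last case of Proposition~\ref{P}: when the eigenvalues do not bound the degree, a first integral exists in a space that can be computed in advance.

\end{document}
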